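\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dive}{div}

\title{Sharp bounds for all magnetic Steklov eigenvalues\\ on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We maximise the $k$-th normalized magnetic Steklov eigenvalue $\bar\sigma_k$ on a compact orientable surface of genus $\gamma$ with $b$ boundary components. For every potential $A$ we prove that $\bar\sigma_k\leq 2\pi(k+\gamma+b-2)+\int|dA|$, and that this bound is optimal for all values of $k$, $\gamma$, $b$ and $\int|dA|$.

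For a closed potential with boundary fluxes $\nu=(\nu_1,\dots,\nu_b)$ the bound improves to $2\pi(k+\gamma+b-2-\D(\nu))$, where $\D(\nu)$ is an $\ell^1$ distance to the half-integers. We show that this is the exact supremum over all metrics, for every $k$, in three cases: for all non-trivial half-integer fluxes; for all but countably many fluxes when $\gamma\geq\lfloor b/2\rfloor$; and, in any positive genus, for a proportion of fluxes which tends to one as $b\to\infty$. In genus zero the last statement holds up to an error tending to zero.

Small fluxes in genus zero obey a different law: the supremum of $\bar\sigma_1$ is $2\pi\sum_{i<j}|\nu_i-\nu_j|$. Finally, we show that the metrics which attain the bound for closed potentials come from branched coverings of the flat disk, and we exhibit one in genus one.

\tableofcontents

\section{Introduction}

How large can the $k$-th magnetic Steklov eigenvalue of a surface be, once the topology, the boundary length and the fluxes are prescribed? We recall what is known without a magnetic potential, and then describe the answers obtained here. Precise definitions are in Section \ref{sec:pre}.

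\subsection{The non-magnetic case}

Throughout, $\Sigma$ is a compact, connected, oriented surface of genus $\gamma$ with $b\geq1$ boundary components. Given a metric, we number its Steklov eigenvalues as $0=\sigma_1<\sigma_2\leq\cdots$ and put $\bar\sigma_k=|\bd\Sigma|\sigma_k$.

On the disk, Hersch, Payne and Schiffer \cite{hps} proved that $\bar\sigma_k\leq2\pi(k-1)$; the case $k=2$ is Weinstock's inequality \cite{w}. Girouard and Polterovich \cite{gp} showed that the bound is sharp for every $k$. Building on work of Yang and Yu \cite{yy}, Karpukhin \cite{k} extended it as follows.

\begin{theorem}[Karpukhin, 2017]\label{thm:K}
For every metric on $\Sigma$ one has $\bar\sigma_k\leq2\pi(k+\gamma+b-2)$.
\end{theorem}

This bound is not sharp in general. On the annulus, Fraser and Schoen \cite{fs} proved that the maximum of $\bar\sigma_2$ is about $4\pi/1.2$, and is given by the critical catenoid. In genus zero one has $\bar\sigma_k\leq8\pi(k-1)$ for any $b$ (see \cite{gkl}). As a rule, the optimal constants are boundary lengths of free boundary minimal surfaces which are not known explicitly.

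\subsection{Adding a magnetic potential}

Let $A$ be a real one-form, and let $\sigma_k^*(\Sigma,A)$ be the supremum, over all metrics, of the $k$-th normalized magnetic Steklov eigenvalue. For a disk with one Aharonov--Bohm pole of flux $\nu\in[0,\frac12]$, Colbois, Provenzano and Savo \cite{cps} found $\sigma_1^*=2\pi\nu$. For an annulus with flux $\nu$, Provenzano and Savo \cite{ps} found $\sigma_1^*=4\pi\nu$; they also maximised $\bar\sigma_2$ among rotationally invariant annuli. Estimates for the first eigenvalue on general manifolds are given in \cite{cghp}. For the related Neumann problem on plane domains, Colbois and Savo \cite{cs} determined the growth of the first eigenvalue in the number of holes, up to a constant factor.

We find that the magnetic problem has an explicit solution in far greater generality.

\medskip
{\bf Arbitrary magnetic fields.} For all metrics and all potentials,
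\begin{equation}\label{field}
\bar\sigma_k\leq2\pi(k+\gamma+b-2)+\int_\Sigma|dA|.
\end{equation}
The right-hand side cannot be lowered for any value of $k$, $\gamma$, $b$ and $\int|dA|$ (Theorems \ref{thm:field} and \ref{thm:fieldsharp}). In particular, the constant in Theorem \ref{thm:K} becomes the best possible one as soon as Aharonov--Bohm fluxes are allowed.

\medskip
{\bf Prescribed fluxes.} Let $A$ be closed, with fluxes $\nu_1,\dots,\nu_b$ along the boundary components, and set
\begin{equation}\label{defect}
\D(\nu)=\min\Big\{\sum_{j=1}^b|\delta_j|\ :\ \sum_{j=1}^b\delta_j=0,\quad \nu_j-\delta_j\in\tfrac12\Z\ \text{ for all }j\Big\}.
\end{equation}
Our main result is the formula
\begin{equation}\label{main}
\sigma_k^*(\Sigma,A)=2\pi\big(k+\gamma+b-2-\D(\nu)\big)\qquad\text{for all }k\geq1.
\end{equation}
The inequality $\leq$ always holds (Theorem \ref{thm:closed}). Equality holds on every surface for non-trivial half-integer fluxes, and, if $\gamma\geq\lfloor b/2\rfloor$, whenever some flux is irrational (Theorem \ref{thm:main}). The remaining topologies have many boundary components compared to the genus. As $b\to\infty$, formula \eqref{main} holds for a proportion of fluxes tending to one, exactly if $\gamma\geq1$ and up to an error $o(1/b)$ if $\gamma=0$ (Theorem \ref{thm:random}).

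\medskip
{\bf Small fluxes in genus zero.} Some restriction is needed in \eqref{main}. If $\gamma=0$ and $\sum|\nu_j|\leq1$, we prove in Theorem \ref{thm:planar} that
$$
\sigma_1^*(\Sigma,A)=2\pi\sum_{i<j}|\nu_i-\nu_j|.
$$
The two regimes together determine $\sigma_1^*$ for all fluxes on a sphere with three holes (Corollary \ref{cor:pants}).

\medskip
{\bf Geometry of maximisers.} It is asked in \cite{ps}, for annuli, whether maximisers are minimal and free boundary in some sense. We show that the value \eqref{main}, when positive, can be attained only if $b=1$ and all fluxes lie in $\frac12\Z$. In that case an eigenfunction maps $\Sigma$, or a double cover of it, onto the flat disk (Theorem \ref{thm:max}).

\medskip
We do not determine $\sigma_k^*$ for every flux. Our results leave out general rational fluxes, including the non-magnetic case, and a set of exceptional fluxes when $\gamma<\lfloor b/2\rfloor$.

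The use of holomorphic test functions goes back to \cite{hps}. The count of such functions by an index theorem is due, for the Pauli operator on plane domains, to Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{ffgks}. Our maximising sequences are assembled from the disks of \cite{gp} and the long cylinders of \cite{ps}. The main point is that the two index counts, for $A$ and for $-A$, are together dual to a transport problem on graphs, and that these graphs can be realized by cylinders in $\Sigma$.

\medskip
Section \ref{sec:pre} fixes the notation. The upper bounds are stated in Section \ref{sec:upper} and their sharpness in Section \ref{sec:sharp}. Section \ref{sec:planar} treats the first eigenvalue in genus zero, and Section \ref{sec:max} the maximisers. The proofs for these four sections are given, in the same order, in Appendices \ref{app:upper}--\ref{app:max}.

\section{The magnetic Laplacian on surfaces with boundary}\label{sec:pre}

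\subsection{The magnetic Steklov problem}

All metrics and potentials are smooth up to the boundary. For a complex function $u$ put
$$
d^Au=du-iuA,\qquad \Q_A(u)=\int_\Sigma|d^Au|^2\,dv .
$$
The magnetic Steklov problem is $(d^A)^*d^Au=0$ in $\Sigma$, with $d^Au(N)=\sigma u$ on $\bd\Sigma$, where $N$ is the outer unit normal. Its eigenvalues are
$$
\sigma_k=\min_{\substack{U\subset H^1(\Sigma)\\ \dim_{\mathbb C}U=k}}\ \max_{0\neq u\in U}\frac{\Q_A(u)}{\int_{\bd\Sigma}|u|^2ds},\qquad k\geq1 .
$$
We set $\bar\sigma_k=|\bd\Sigma|\sigma_k$ and $\sigma_k^*(\Sigma,A)=\sup_g\bar\sigma_k$. The form $\Q_A$ depends only on the conformal class of $g$, and $\int_\Sigma|dA|$ does not depend on $g$ at all. By complex conjugation, $A$ and $-A$ have the same spectrum.

\subsection{Closed potentials and their fluxes}

The flux of $A$ along a closed curve $c$ is $\frac1{2\pi}\int_cA$. Let $\Gamma_1,\dots,\Gamma_b$ be the components of $\bd\Sigma$, with the boundary orientation, and let $\nu_j$ be the flux along $\Gamma_j$.

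Suppose that $A$ is closed. Then $\sum\nu_j=0$. By gauge invariance, the spectrum depends only on the {\it character} $\chi:H_1(\Sigma;\Z)\to\R/\Z$ given by the fluxes modulo one. In genus zero, $\chi$ is determined by $\nu$.

\begin{defi}
A closed potential is {\rm half-integral} if all its fluxes lie in $\frac12\Z$ and at least one is not an integer. It is {\rm irrational} if its flux along some closed curve is irrational.
\end{defi}

All but countably many characters are irrational. The number $\D(\nu)$ depends only on the $\nu_j$ modulo one, and vanishes exactly when they all lie in $\frac12\Z$.

\subsection{Flat cylinders}

Write $\|x\|$ for the distance from $x$ to $\Z$. By separation of variables \cite[Section 3]{ps}, the flat cylinder $[-M,M]\times\mathbb S^1$ with a closed potential of flux $\mu$ has
\begin{equation}\label{cyl}
\sigma_1=\|\mu\|\tanh(\|\mu\|M).
\end{equation}
For $\mu=0$ it has $\sigma_2=\min\{\tanh M,1/M\}$.

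\section{Upper bounds for all normalized eigenvalues}\label{sec:upper}

\begin{theorem}\label{thm:field}
Inequality \eqref{field} holds for every metric, every potential $A$ and every $k\geq1$.
\end{theorem}

No sign condition on $dA$ is required. For closed potentials the proof keeps track of each boundary component separately.

\begin{prop}\label{prop:count}
Let $A$ be closed, let $\sigma>0$, and put $a_j=\sigma|\Gamma_j|/2\pi$. The number of eigenvalues strictly smaller than $\sigma$ is at least
$$
\sum_{j=1}^b\lceil a_j+\nu_j\rceil-(\gamma+b-1).
$$
\end{prop}

For plane domains this is the case of zero magnetic field in \cite[Theorem 1.1]{ffgks}. Using the count for both $A$ and $-A$ gives the following bound.

\begin{theorem}\label{thm:closed}
If $A$ is closed then, for every metric and every $k\geq1$,
\begin{equation}\label{upper}
\bar\sigma_k\leq2\pi\big(k+\gamma+b-2-\D(\nu)\big).
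\end{equation}
\end{theorem}

These three results are proved in Appendix \ref{app:upper}.

\section{Sharpness of the upper bounds}\label{sec:sharp}

\subsection{Flux graphs}

Our graphs may have loops and multiple edges, and a loop contributes two to the degree. If numbers $\mu_e$ are attached to the oriented edges, $\dive\mu(j)$ denotes their sum over the edges leaving $j$ minus their sum over the edges entering $j$.

\begin{defi}[Flux graph]
Let $A$ be closed. A {\rm flux graph} for $(\Sigma,A)$ is a connected oriented graph with vertices $1,\dots,b$ and with $\gamma+b-1$ edges, together with real numbers $\mu_e$ such that $\dive\mu(j)\equiv\nu_j\pmod 1$ for every $j$.
\end{defi}

An edge from $i$ to $j$ stands for a long cylinder of flux $\mu_e$ with one end on $\Gamma_i$ and the other on $\Gamma_j$.

\begin{prop}\label{prop:graph}
Let a flux graph for $(\Sigma,A)$ be given. Assume that $\gamma=0$, or that $A$ is irrational, or that $A$ is half-integral and all $\mu_e$ equal $\frac12$. Then, for all $k\geq1$,
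$$
\sigma_k^*(\Sigma,A)\geq2\pi(k-1)+4\pi\sum_e\|\mu_e\|.
$$
\end{prop}

\subsection{The exact supremum}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be closed, and assume one of the following:
\begin{enumerate}[a)]
\item $A$ is half-integral;
\item $A$ is irrational and $\gamma\geq\lfloor b/2\rfloor$.
\end{enumerate}
Then $\sigma_k^*(\Sigma,A)=2\pi(k+\gamma+b-2-\D(\nu))$ for all $k\geq1$.
\end{theorem}

\begin{example}
Let $\gamma\geq1$ and let $A$ be irrational. If $b=1$ then $\sigma_k^*=2\pi(k+\gamma-1)$. If $b=2$ then $\sigma_k^*=2\pi(k+\gamma-\|2\nu_1\|)$.
\end{example}

In the first case $\sigma_1^*=2\pi\gamma$ however small the fluxes are. Thus, unlike the eigenvalues of a fixed metric, the supremum is discontinuous at $A=0$.

For many boundary components the restriction on the genus can be dropped for most fluxes. We give the torus $\mathbb T_b=\{\nu\in(\R/\Z)^b:\sum\nu_j=0\}$ its Haar probability measure.

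\begin{theorem}\label{thm:random}
For every $\epsilon\in(0,1)$ and every $b\geq b_0(\epsilon)$ there is a set $E\subset\mathbb T_b$, of measure at least $1-\epsilon$, with the following property. If $A$ is closed and its boundary fluxes lie in $E$, then for all $k\geq1$:
\begin{enumerate}[a)]
\item if $\gamma\geq1$, formula \eqref{main} holds;
\item if $\gamma=0$, the two sides of \eqref{main} differ by at most $\epsilon/b$.
\end{enumerate}
\end{theorem}

The proof shows that typically $\D(\nu)=b/8+o(b)$. So in genus zero $\sigma_1^*$ is typically close to $\frac74\pi b$, whereas each non-magnetic eigenvalue stays bounded as $b\to\infty$.

Finally, we let the potential vary.

\begin{theorem}\label{thm:fieldsharp}
For every $\Sigma$, every $k\geq1$ and every $\Phi\geq0$,
$$
\sup\Big\{\sigma_k^*(\Sigma,A):\int_\Sigma|dA|=2\pi\Phi\Big\}=2\pi(k+\gamma+b-2+\Phi).
$$
\end{theorem}

The results of this section are proved in Appendix \ref{app:sharp}.

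\section{Sharp upper bound for the first eigenvalue in genus zero}\label{sec:planar}

\begin{theorem}\label{thm:planar}
Let $\gamma=0$ and let $A$ be closed, with boundary fluxes not all zero. Then, for every metric,
$$
\bar\sigma_1<2\pi\sum_{i<j}|\nu_i-\nu_j|.
$$
If $\sum|\nu_j|\leq1$, the right-hand side equals $\sigma_1^*(\Sigma,A)$.
\end{theorem}

For $b=2$ this is the bound $4\pi\nu$ of \cite{ps}, and our test function reduces to theirs. For $b=3$, Theorems \ref{thm:closed} and \ref{thm:planar} between them cover all fluxes.

\begin{cor}\label{cor:pants}
Let $\gamma=0$, $b=3$, and let $A$ be closed with $\|\nu_1\|\geq\|\nu_2\|\geq\|\nu_3\|$. Then $\sigma_1^*(\Sigma,A)=4\pi(\|\nu_1\|+\|\nu_2\|)$.
\end{cor}

Both statements are proved in Appendix \ref{app:planar}. We do not know whether, in genus zero, the best flux graph always gives the value of $\sigma_1^*$.

\section{Geometry of maximisers}\label{sec:max}

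\begin{theorem}\label{thm:max}
Let $A$ be closed, and suppose that a metric gives equality in \eqref{upper} with $\sigma_k>0$. Then $b=1$ and all fluxes of $A$ lie in $\frac12\Z$. Moreover, there is a proper holomorphic map $F$ from $\Sigma$ to the closed unit disk such that:
\begin{enumerate}[a)]
\item $F$ has degree $2(k+\gamma-1)$ and multiplies boundary lengths by $2\sigma_k$;
\item the zeros of $F$ have even order, and the monodromy of $\sqrt F$ is $e^{2\pi i\chi}$;
\item there is a $k$-th eigenfunction which is locally gauge equivalent to $\sqrt F$.
\end{enumerate}
\end{theorem}

On the cover of $\Sigma$ where it is single-valued, $\sqrt F$ is therefore a branched free boundary minimal immersion with image the flat disk. In particular, the supremum in Theorem \ref{thm:main} is never attained if $A$ is irrational or if $b\geq2$. The remaining case does occur.

\begin{prop}\label{prop:example}
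For $\gamma=b=1$ there are a half-integral potential and a metric with $\bar\sigma_1=2\pi$.
\end{prop}

The proofs are in Appendix \ref{app:max}.

\appendix

\section{Proofs of Section \ref{sec:upper}}\label{app:upper}

Fix a metric. In positively oriented isothermal coordinates write $d^Au=D_xu\,dx+D_yu\,dy$. The forms
$$
I_A^\pm(u)=|D_xu\pm iD_yu|^2\,dx\wedge dy,\qquad j_A(u)=\operatorname{Im}(\bar u\,d^Au)
$$
are globally defined, and
$$
dj_A(u)=2\operatorname{Im}(\overline{D_xu}\,D_yu)\,dx\wedge dy-|u|^2dA.
$$
Stokes' theorem gives, for either sign,
\begin{equation}\label{identity}
\Q_A(u)=\int_\Sigma I_A^\pm(u)\pm\int_\Sigma|u|^2dA\pm\int_{\bd\Sigma}j_A(u).
\end{equation}
We call $u\in C^\infty(\Sigma,\mathbb C)$ {\it $A$-holomorphic} if $I_A^+(u)=0$.

Identify a collar of each $\Gamma_j$ conformally with $\{r_j<|z|\leq1\}$, so that $\Gamma_j$ is the positively oriented circle $z=e^{i\theta}$. Gluing in the disks $U_j=\{|z|>r_j\}\cup\{\infty\}$ gives a closed Riemann surface $X$ of genus $\gamma$.

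\begin{lemma}\label{lem:RR}
Let $A$ be any potential, let $m_j\in\Z$, and let $\phi_j$ be smooth real functions on $\Gamma_j$. Let $H$ be the space of $A$-holomorphic functions $v$ such that
\begin{equation}\label{fourier}
v|_{\Gamma_j}=e^{i\phi_j}\sum_{n\leq m_j}c_{jn}e^{in\theta},\qquad j=1,\dots,b.
\end{equation}
Then $\dim H\geq\sum m_j+1-\gamma$. A non-zero element of $H$ does not vanish identically on any $\Gamma_j$.
\end{lemma}

\begin{proof}
Extend $A$ to an open neighbourhood of $\Sigma$ in $X$ other than $X$ itself, and solve $\bar\bd w=iA^{0,1}$ there. This is possible on any non-compact Riemann surface \cite[\S25]{fo}. Then $v=e^wf$ is $A$-holomorphic if and only if $f$ is holomorphic. This gives the last assertion.

On $\Gamma_j$, split the Fourier series of $i\phi_j-w$ as $h_j^++h_j^-$. Here $h_j^+$ extends holomorphically to $|z|<1$, $h_j^-$ extends holomorphically to $\{|z|>1\}\cup\{\infty\}$, and both are smooth up to the circle. Consider the tuples $(f,f_1,\dots,f_b)$, with $f$ holomorphic in the interior of $\Sigma$ and $f_j$ holomorphic in $U_j$, such that
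$$
f=z^{m_j}e^{h_j^+}f_j\qquad\text{for }r_j<|z|<1 .
$$
They are the holomorphic sections of a line bundle on $X$ of degree $\sum m_j$. By the Riemann--Roch theorem they form a space of dimension at least $\sum m_j+1-\gamma$. Such a tuple is determined by $f$, and $f$ is smooth up to $\bd\Sigma$. On $\Gamma_j$ we have
$$
e^{-i\phi_j}e^wf=z^{m_j}e^{-h_j^-}f_j,
$$
which has no Fourier modes above $m_j$. Hence $e^wf\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field} and Proposition \ref{prop:count}]
{\bf Part 1: removing the positive part of the field.} Write $dA=B\,dv$, and choose a smooth function $\beta\geq\max\{B,0\}$. If $A$ is closed, take $\beta=0$. Let $G$ solve $\Delta G=\beta$ with $G=0$ on $\bd\Sigma$, where $\Delta$ is the non-negative Laplacian. Then $G\geq0$. Put
$$
\alpha=G_y\,dx-G_x\,dy,\qquad A'=A-\alpha .
$$
Then $d\alpha=\beta\,dv$, so the field of $A'$ is $B'=B-\beta\leq0$.

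Let $u=e^{-G}v$. A direct computation gives $I_A^-(u)=e^{-2G}I^-_{A'}(v)$. Also $-e^{-2G}B\leq-e^{-2G}B'\leq-B'$. Along $\bd\Sigma$ we have $u=v$ and $j_A(u)=j_{A'}(v)-|v|^2\alpha$. Using \eqref{identity} with the minus sign for both $A$ and $A'$, we get
$$
\Q_A(u)\leq\Q_{A'}(v)+\int_{\bd\Sigma}|v|^2\alpha .
$$
If $v$ is $A'$-holomorphic, \eqref{identity} with the plus sign gives $\Q_{A'}(v)\leq\int_{\bd\Sigma}j_{A'}(v)$. Therefore
\begin{equation}\label{bdry}
\Q_A(u)\leq\int_{\bd\Sigma}j_{A-2\alpha}(v).
\end{equation}

{\bf Part 2: counting.} Fix $\sigma>0$. Along $\Gamma_j$ write
$$
A-2\alpha+\sigma\,ds=t_j\,d\theta+d\phi_j,
$$
with $t_j\in\R$ and $\phi_j$ a smooth real function. If $v$ is $A'$-holomorphic and satisfies \eqref{fourier}, then \eqref{bdry} and Parseval's identity give
\begin{equation}\label{parseval}
\Q_A(u)-\sigma\int_{\bd\Sigma}|u|^2ds\leq2\pi\sum_j\sum_{n\leq m_j}(n-t_j)|c_{jn}|^2 .
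\end{equation}
For $m_j=\lceil t_j\rceil-1$ the right-hand side is negative unless $v=0$. By Lemma \ref{lem:RR} and the min-max principle, at least $\sum\lceil t_j\rceil-(\gamma+b-1)$ eigenvalues are smaller than $\sigma$. If $A$ is closed then $t_j=a_j+\nu_j$, and this is Proposition \ref{prop:count}.

To prove Theorem \ref{thm:field} we may assume $\sigma_k>0$. Take $\sigma=\sigma_k$. At most $k-1$ eigenvalues are smaller than $\sigma$, so
$$
2\pi(k+\gamma+b-2)\geq2\pi\sum_jt_j=\bar\sigma_k+\int_\Sigma(B-2\beta)\,dv .
$$
Letting $\beta\to\max\{B,0\}$ uniformly gives \eqref{field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $\sigma_k=0$, then $k=1$ and all fluxes are integers, so the claim is trivial. Otherwise let $\sigma=\sigma_k$ and $K=k+\gamma+b-2$. Proposition \ref{prop:count}, applied to $A$ and to $-A$, gives $\sum\lceil a_j\pm\nu_j\rceil\leq K$. So there are integers
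$$
p_j\geq a_j+\nu_j,\qquad q_j\geq a_j-\nu_j,\qquad\text{with }\sum p_j=\sum q_j=K .
$$
The numbers $\delta_j=\nu_j-\frac12(p_j-q_j)$ are admissible in \eqref{defect}, and
\begin{equation}\label{aj}
a_j\leq\min\{p_j-\nu_j,\ q_j+\nu_j\}=\tfrac12(p_j+q_j)-|\delta_j| .
\end{equation}
Summing over $j$ gives $\bar\sigma_k/2\pi\leq K-\sum|\delta_j|\leq K-\D(\nu)$.
\end{proof}

\section{Proofs of Section \ref{sec:sharp}}\label{app:sharp}

We begin with the analytic part of the construction.

\begin{lemma}\label{lem:glue}
Suppose that $\Sigma$ contains pairwise disjoint, smoothly embedded compact annuli $C_1,\dots,C_n$ and disks $D_1,\dots,D_{k-1}$, and that $A$ is closed on each of them. Suppose that each $\bd D_l$ contains an arc of $\bd\Sigma$, and that $s_i\in\{1,2\}$ of the boundary circles of $C_i$ contain an arc of $\bd\Sigma$. If $\mu_i$ is the flux around $C_i$, then
$$
\sigma_k^*(\Sigma,A)\geq L:=2\pi\Big(k-1+\sum_is_i\|\mu_i\|\Big).
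$$
\end{lemma}

\begin{proof}
Assume $L>0$ and let $0<L'<L$. Identify each $C_i$ with $[-M,M]\times\mathbb S^1$, and each $D_l$ with the unit disk, by diffeomorphisms which give the chosen arcs length close to $2\pi$. Extend these flat metrics to a metric on $\Sigma$.

Take a smooth function $\rho\geq0$ on $\bd\Sigma$, supported in the chosen arcs, with $\rho\leq\|\mu_i\|\tanh(\|\mu_i\|M)$ on the arcs of $C_i$ and $\rho\leq1$ on those of the disks. If $M$ is large and the arcs are long enough, we can arrange that $\int\rho\,ds>L'$.

On $D_l$ write $A=dh_l$. Let $W\subset H^1(\Sigma)$ be defined by the $k-1$ conditions $\int_{\bd D_l}e^{-ih_l}u\,ds=0$. We discard the energy outside the annuli and disks, and use \eqref{cyl} and the fact that the unit disk has $\sigma_2=1$. This gives
$$
\int_{\bd\Sigma}\rho|u|^2ds\leq\Q_A(u)\qquad\text{for }u\in W .
$$
Since $|d|u||\leq|d^Au|$, the trace and Poincar\'e inequalities for $|u|$ give a constant $C$ such that
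$$
\int_{\bd\Sigma}|u|^2ds\leq C\Big(\Q_A(u)+\int_{\bd\Sigma}\rho|u|^2ds\Big).
$$
Hence $\int(\rho+t)|u|^2ds\leq(1+2Ct)\Q_A(u)$ on $W$, for every $t>0$. A conformal metric with boundary length element $(\rho+t)ds$ therefore has $\bar\sigma_k\geq L'/(1+2Ct)$. Let $t\to0$, and then $L'\to L$.
\end{proof}

Next we move the fluxes by diffeomorphisms. Let $\mathcal G$ be the group of diffeomorphisms of $\Sigma$ fixing the boundary, and let $\langle\cdot,\cdot\rangle$ be the algebraic intersection number. We use three standard facts \cite[Chapter 6]{fm}:
\begin{itemize}
\item the $n$-th power of the Dehn twist about a simple closed curve $c$ sends $\chi$ to $\chi\pm n\chi(c)\langle c,\cdot\rangle$;
\item on a subsurface $S\subset\Sigma$ of genus $\gamma$ with one boundary component, every primitive homology class is represented by a simple closed curve;
\item diffeomorphisms supported in $S$ induce all of ${\rm Sp}(2\gamma,\Z)$ on $H_1(S;\Z)$.
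\end{itemize}

\begin{lemma}\label{lem:twist}
Let $\chi,\chi'$ be characters which agree on every $\Gamma_j$. If $\chi$ is irrational, then $\chi'$ lies in the closure of the $\mathcal G$-orbit of $\chi$. If both are half-integral, then $\chi'$ lies in this orbit.
\end{lemma}

\begin{proof}
Let $X$ be the closed surface obtained by capping $\Sigma$. The characters with the given boundary values form the torus $\chi+H^1(X;\R/\Z)$.

Let $\chi$ be irrational. We claim that there are simple closed curves $v_1,\dots,v_{2\gamma}$ in $\Sigma$, all with $\chi(v_i)$ irrational, which form a basis of $H_1(X;\R)$. If some $\chi(\Gamma_j)$ is irrational, take a standard basis and replace each curve of rational flux by its band sum with $\Gamma_j$. Otherwise, the classes of rational flux form a proper subgroup of $H_1(S;\Z)$. Its complement spans $H_1(S;\R)$, and we choose a basis of primitive classes in it. This proves the claim.

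Twisting about $v_1$ shows that the orbit closure contains $\chi+t_1\langle v_1,\cdot\rangle$ for every real $t_1$. For rational $t_1$ this character is still irrational on all the $v_i$, so we can continue with $v_2$, and so on. The orbit closure thus contains $\chi+\sum t_i\langle v_i,\cdot\rangle$ for all rational $t_i$. These characters are dense in the torus.

Now let both characters be half-integral. Suppose that $\chi(\Gamma_j)=\frac12$ for some $j$, and let $v$ be a curve of a standard basis. Either $v$ or its band sum with $\Gamma_j$ has flux $\frac12$ modulo one, and the twist about that curve adds $\frac12\langle v,\cdot\rangle$ to the character. Finitely many such steps lead from $\chi$ to $\chi'$. If instead all boundary values vanish, $\chi$ and $\chi'$ are non-zero elements of $H^1(X;\Z/2)$, and ${\rm Sp}(2\gamma,\Z)$ is transitive on such elements.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
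For each vertex $j$ take a sphere with $\deg j+1$ holes. Call one boundary circle $\Gamma_j$, and join it to each of the others by disjoint arcs. Glue the other circles in pairs according to the edges, matching orientations and the endpoints of the arcs. The result has genus $\gamma$ and boundary $\Gamma_1,\dots,\Gamma_b$, so we may identify it with $\Sigma$.

Each edge $e$ gives a closed curve $c_e$ and an arc $\alpha_e$. The arc crosses $c_e$ once, and runs from the boundary component at the tail of $e$ to the one at its head. The sets $c_e\cup\alpha_e$ are pairwise disjoint. Thickening them gives disjoint annuli $C_e$, both of whose boundary circles contain an arc of $\bd\Sigma$.

Choose the sign of intersection numbers so that an arc leaving $\Gamma_j$ meets it positively, and let $\chi'=\sum_e\mu_e\langle\alpha_e,\cdot\rangle$ modulo one. Then $\chi'(\Gamma_j)=\dive\mu(j)=\chi(\Gamma_j)$ and $\chi'(c_e)=\pm\mu_e$.

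If $\gamma=0$, then $\chi'=\chi$. In the other two cases, Lemma \ref{lem:twist} lets us move the annuli by a diffeomorphism so that the flux of $A$ around each $C_e$ is arbitrarily close to $\pm\mu_e$ modulo one. Add $k-1$ small disks along the remaining part of $\bd\Sigma$, and apply Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fieldsharp}]
The upper bound is Theorem \ref{thm:field}. For the lower bound, take any connected graph with $b$ vertices and $\gamma+b-1$ edges, and construct the annuli $C_e$ and $k-1$ disks as above. Choose a positive integer $n\geq2\Phi$ and $n$ further disjoint disks, each with an arc on $\bd\Sigma$. Put in the interior of each of these a non-negative, compactly supported two-form of integral $2\pi\Phi/n$.

Since $H^2(\Sigma;\R)=0$, the sum of these forms equals $dA$ for some $A$. By adding closed forms dual to the arcs $\alpha_e$, we make the flux along every $c_e$ equal to $\frac12$. Apply Lemma \ref{lem:glue} to the annuli $C_e$, with $s=2$, and to thin collars of the $n$ new disks, which have $s=1$ and flux $\Phi/n\leq\frac12$.
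\end{proof}

It remains to find good flux graphs. Fix a minimiser $\delta$ in \eqref{defect}. Call the vertex $j$ {\it even} or {\it odd} according to the parity of the integer $2(\nu_j-\delta_j)$. The number of odd vertices is even.

Suppose that a connected oriented graph on $1,\dots,b$, with at most $\gamma+b-1$ edges, carries numbers $x_e$ such that
\begin{equation}\label{flow}
\dive x(j)=\delta_j,\qquad \deg j\ \text{is odd exactly when the vertex $j$ is odd}.
\end{equation}
Add loops with $x_e=0$ until there are $\gamma+b-1$ edges. Then $\mu_e=\frac12+x_e$ defines a flux graph, and $\|\mu_e\|\geq\frac12-|x_e|$. Whenever Proposition \ref{prop:graph} applies, it gives
\begin{equation}\label{lower}
\sigma_k^*(\Sigma,A)\geq2\pi\Big(k+\gamma+b-2-2\sum_e|x_e|\Big).
\end{equation}
This matches Theorem \ref{thm:closed} provided that
\begin{equation}\label{cost}
2\sum_e|x_e|=\sum_j|\delta_j| .
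\end{equation}

We build such graphs by the following operation. Each vertex has a current {\it value}, initially $\delta_j$, and a current parity. Let $p,q$ be vertices with values $\xi,\xi'$ such that $\xi\xi'\leq0$ and $|\xi|\leq|\xi'|$. We say that {\it $q$ absorbs $p$} when we draw an edge from $p$ to $q$ with $x_e=\xi$, remove $p$ from further consideration, give $q$ the value $\xi+\xi'$, and switch the parity of $q$.

An absorption preserves the sum of the values, and lowers the sum of their moduli by $2|x_e|$. So a sequence of absorptions which leaves a single vertex produces a spanning tree satisfying $\dive x=\delta$ and \eqref{cost}. A vertex which is odd at the moment it is absorbed receives a degree of the parity required in \eqref{flow}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
a) Here $\delta=0$, and we take $x=0$. If there are odd vertices, join two of them by a path through all the even vertices. Attach the other odd vertices, which are even in number, as leaves to one vertex of the path. If there are no odd vertices, then $\gamma\geq1$ because $\chi\neq0$, and we take a cycle through all the vertices. In both cases \eqref{flow} and \eqref{cost} hold, and all $\mu_e$ equal $\frac12$.

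b) The values sum to zero, so an absorption is possible as long as two vertices remain. We obtain a spanning tree satisfying $\dive x=\delta$ and \eqref{cost}. An even number of vertices have a degree of the wrong parity. Join them in pairs by at most $\lfloor b/2\rfloor\leq\gamma$ new edges with $x_e=0$. Now \eqref{flow} holds, and \eqref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We shall reduce to two vertices by absorbing odd vertices only. Set
$$
\eta=\frac{\epsilon}{1000},\qquad\tau=\frac\eta b,\qquad c=\frac{(1-e^{-\eta})^2}{6\eta}<1 .
$$
Fix an integer $h$ so large that $w=1/(8h)<c/250$. Divide $(0,\frac14]$ into the {\it bins} $((i-1)w,iw]$, $1\leq i\leq2h$. A {\it cell} is a choice of a parity, a sign for the value, and a bin for its modulus. All asymptotic statements refer to $b\to\infty$ with $\eta$ and $w$ fixed.

\medskip
{\bf Part 1: properties of a random flux.} Let $\delta_j^0\in[-\frac14,\frac14)$ be congruent to $\nu_j$ modulo $\frac12$, and attach to it the parity of $2(\nu_j-\delta_j^0)$. These $b$ pairs are uniformly distributed, and any $b-1$ of them are independent. With probability at least $1-80\eta$, all $|\delta^0_j|$ exceed $20\tau$; the same then holds for all $|\delta_j|$. Almost surely $\nu_1$ is irrational.

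If $\delta_i>\delta_i^0$ and $\delta_j<\delta_j^0$, moving both entries by $\frac12$ towards $\delta^0$ does not increase $\sum|\delta_j|$. So we may take a minimiser for which all the differences $\delta_j-\delta_j^0$ have one sign. Then $\sum|\delta_j-\delta_j^0|=|\sum\delta_j^0|$. By Chebyshev's inequality this is $o(b)$ with probability tending to one. In that case $\delta_j=\delta_j^0$ for all but $o(b)$ indices. By the law of large numbers, we may also assume that each cell contains $wb+o(b)$ vertices.

In each bin choose $\lfloor w/(3\tau)\rfloor$ disjoint intervals of length $3\tau$. Call such an interval {\it positive} if its first third contains the modulus of a negative odd vertex, and its last third contains the modulus of a positive even vertex. Define {\it negative} intervals by reversing both signs.

For $\delta^0$, each of these events has probability tending to $(1-e^{-\eta})^2$. So the number of positive intervals in a bin has mean $(2c+o(1))wb$. Changing or deleting one vertex changes this number by at most one. After deleting the last vertex, its variance is therefore $O(b)$, by the Efron--Stein inequality. The same holds for negative intervals. Consequently, with probability tending to one, every bin contains at least $cwb$ intervals of each kind, also for $\delta$.

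Let $E$ be the set of fluxes with all these properties. For large $b$ it has measure at least $1-\epsilon$. From now on $\nu\in E$.

\medskip
{\bf Part 2: switches.} In every bin select $\lfloor cwb\rfloor$ intervals of each kind. In each selected interval, let the even vertex absorb the odd one. The result is an odd vertex of modulus in $[\tau,3\tau]$, which we call a {\it switch}. There are $cb/4+o(b)$ switches of each sign. A vertex of modulus at least $3\tau$ can change its parity by absorbing a switch.

Every cell has lost the same number of vertices. Reserve an unused positive vertex $P$ and an unused negative vertex $P'$ from the last bin. All but $o(b)$ of the other unused vertices can be grouped into at most $wb$ {\it decks}, each containing one vertex from every cell.

\medskip
{\bf Part 3: reducing a deck.} Consider a sequence of even vertices with alternating signs and increasing moduli, all at least $3\tau$. Let the first absorb a switch, and let each subsequent one absorb its predecessor. This is possible because absorbing never increases the modulus of a vertex or reverses its sign. Only odd vertices are absorbed, and a single vertex is left.

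The even vertices of a deck form two such sequences. For $2\leq i\leq h$, let each odd vertex of the deck in bin $h+i$ absorb the odd vertex of opposite sign in bin $h+1-i$. This produces one even vertex of each sign with modulus in $((2i-2)w,2iw)$. These vertices form two more such sequences. The four odd vertices in bins $h$ and $h+1$ are left untouched.

So a deck is reduced to eight vertices at the cost of four switches. Apart from $P$, $P'$ and the switches, at most $8wb+o(b)$ vertices remain. Call them {\it leftovers}.

\medskip
{\bf Part 4: reducing the leftovers.} An even leftover has not been touched, so its modulus exceeds $20\tau$. Make it odd with one switch. Call a leftover {\it large} if its current modulus exceeds $20\tau$.

Suppose that two large leftovers $p,q$ have opposite signs, and that the modulus of $p$ is at most that of $q$. Let $p$ absorb four switches, and let $q$ absorb one. The modulus of $p$ drops by at least $4\tau$, and that of $q$ by at most $3\tau$. Now $p$ is odd and $q$ is even, and we let $q$ absorb $p$. This replaces two odd leftovers by one. Repeat until all large leftovers have the same sign.

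In total we have used at most
$$
4wb+6\big(8wb+o(b)\big)=52wb+o(b)
$$
switches. Since $52w<c/4$, the supply suffices, and switches of both signs remain.

The remaining switches and the leftovers which are not large have total modulus at most $20\tau b=20\eta$. The values of all remaining vertices sum to zero, and those of $P$ and $P'$ cancel up to $w$. So the large leftovers have total modulus at most $w+20\eta$. Thus all remaining vertices other than $P,P'$ are odd, with total modulus at most $w+40\eta<\frac18$. Since $P$ and $P'$ have modulus greater than $\frac18$, $P$ can absorb all the negative ones and $P'$ all the others.

\medskip
{\bf Part 5: conclusion.} Finally let $P'$ absorb $P$. We have a spanning tree satisfying $\dive x=\delta$ and \eqref{cost}. All degrees have the required parity, except possibly those of $P$ and $P'$, which are both right or both wrong. If they are right, \eqref{lower} gives \eqref{main} in every genus.

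Suppose that they are wrong. If $\gamma\geq1$, add a second edge from $P$ to $P'$ with $x_e=0$, and \eqref{main} follows again. If $\gamma=0$, take one switch absorbed by $P$ and attach it to $P'$ instead. This corrects both parities. To keep $\dive x=\delta$ we need only change $x_e$ on the edge $PP'$, by at most $3\tau$. By \eqref{lower}, the two sides of \eqref{main} differ by at most $12\pi\tau<\epsilon/b$.
\end{proof}

\section{Proofs of Section \ref{sec:planar}}\label{app:planar}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Order the boundary components so that $\nu_1\geq\dots\geq\nu_b$, and put $S_m=\nu_1+\dots+\nu_m\geq0$. Since $\sum\nu_j=0$,
\begin{equation}\label{sums}
\sum_{i<j}|\nu_i-\nu_j|=\sum_j(b+1-2j)\nu_j=2\sum_{m=1}^{b-1}S_m .
\end{equation}

Consider harmonic functions $\psi$ with a constant value $\psi_j$ on each $\Gamma_j$. By Green's formula, the map $\psi\mapsto(\int_{\Gamma_j}\bd_N\psi\,ds)_j$ has only the constants in its kernel. It is therefore onto the hyperplane of vectors with sum zero. Choose $\psi$ with $\int_{\Gamma_j}\bd_N\psi\,ds=2\pi\nu_j$. The closed form $*d\psi$ has the same boundary fluxes as $A$. As $\gamma=0$, we may assume $A=*d\psi$.

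Let $t_1>\dots>t_r$ be the distinct numbers among the $\psi_j$; note that $r\geq2$. For a regular value $t\in(t_{i+1},t_i)$, the divergence theorem on $\{\psi>t\}$ gives
$$
\int_{\{\psi=t\}}|d\psi|\,ds=2\pi F_i,\qquad F_i=\sum_{j:\ \psi_j\geq t_i}\nu_j>0 .
$$
Let $h_i=\frac12(t_i-t_{i+1})$, and define
$$
f(t)=\frac{\cosh(t-t_{i+1}-h_i)}{\cosh h_i}\qquad\text{on }[t_{i+1},t_i].
$$
The Lipschitz function $u=f(\psi)$ equals $1$ on $\bd\Sigma$. By the coarea formula,
$$
\bar\sigma_1\leq\Q_A(u)=\int_\Sigma\big(f'(\psi)^2+f(\psi)^2\big)|d\psi|^2dv=4\pi\sum_{i=1}^{r-1}F_i\tanh h_i .
$$
If $F_i$ is a sum of $m$ fluxes then $F_i\leq S_m$, and different indices $i$ give different $m\in\{1,\dots,b-1\}$. Hence $\bar\sigma_1<4\pi\sum S_m$, which by \eqref{sums} is the claimed bound.

If $\sum|\nu_j|\leq1$, then $0\leq S_m\leq\frac12$. The path $1\to2\to\dots\to b$, with $\mu=S_m$ on the $m$-th edge, is a flux graph. Proposition \ref{prop:graph} gives $\sigma_1^*\geq4\pi\sum S_m$.
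\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pants}]
The edges $1\to3$ and $2\to3$, carrying $\nu_1$ and $\nu_2$, form a flux graph. This gives the lower bound. For the upper bound we may assume that the fluxes are not all integers. Replace them by representatives in $[-\frac12,\frac12]$. After changing the sign of $A$ if necessary, their sum is $0$ or $1$.

If the sum is $0$, they are the fluxes of a gauge equivalent potential. Theorem \ref{thm:planar} gives the bound $4\pi(\max\nu_j-\min\nu_j)$. This is the claimed value, because the middle flux has the smallest modulus.

If the sum is $1$, then $\frac12\geq\nu_1\geq\nu_2\geq\nu_3\geq0$. Let $\delta$ be admissible in \eqref{defect}. If $\delta_j<\nu_j$ for every $j$, then $\sum\delta_j\leq1-\frac32$, which is impossible. So some $\delta_j\geq\nu_3$, and hence $\D(\nu)\geq2\nu_3$. Theorem \ref{thm:closed} gives $\bar\sigma_1\leq4\pi(1-\nu_3)=4\pi(\nu_1+\nu_2)$.
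\end{proof}

\section{Proofs of Section \ref{sec:max}}\label{app:max}

\begin{proof}[Proof of Theorem \ref{thm:max}]
We keep the notation of the proof of Theorem \ref{thm:closed}. Equality means that $\delta$ is a minimiser in \eqref{defect}, and that \eqref{aj} is an equality for every $j$.

A minimiser has $|\delta_j|<\frac12$ for all $j$. Otherwise, moving $\delta_j$ by $\frac12$ towards zero, and an entry of opposite sign by $\frac12$ in the other direction, would lower $\sum|\delta_j|$. With $t_j=a_j+\nu_j$ we therefore have
$$
p_j-t_j=|\delta_j|-\delta_j\in[0,1).
$$
Replacing $A$ by $-A$ if necessary, we may assume $\delta_1\geq0$, that is, $t_1=p_1$.

Apply Lemma \ref{lem:RR} with $m_1=p_1$, with $m_j=p_j-1<t_j$ for $j\geq2$, and with the functions $\phi_j$ of \eqref{parseval}. The space $H$ has dimension at least $K-(b-1)+1-\gamma=k$. So it contains some $u\neq0$ orthogonal in $L^2(\bd\Sigma)$ to the first $k-1$ eigenfunctions.

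For this $u$ the left-hand side of \eqref{parseval} is non-negative, and every term on the right is non-positive. Hence $u$ is a $k$-th eigenfunction, and all $c_{jn}$ vanish except $c_{1p_1}$. If $b\geq2$ then $u=0$ on $\Gamma_2$, contrary to Lemma \ref{lem:RR}. Thus $b=1$. After scaling $u$,
$$
|u|=1,\qquad d^Au=i\sigma_ku\,ds\qquad\text{along }\bd\Sigma .
$$

Now $\delta_1=0$, so the same argument applies to $-A$. It gives a $(-A)$-holomorphic function $v$ with $|v|=1$ and $d^{-A}v=i\sigma_kv\,ds$ along $\bd\Sigma$. Locally write $A=dh$, $u=e^{ih}f$ and $v=e^{-ih}g$, with $f$ and $g$ holomorphic. Then
$$
v\,d^Au-u\,d^{-A}v=g\,df-f\,dg
$$
is a globally defined holomorphic one-form. It vanishes along $\bd\Sigma$, hence everywhere. So $g/f$ is a non-zero constant in each chart.

Set $F=uv$. This function is holomorphic, and is locally a constant multiple of $f^2$. Thus its zeros have even order, and c) holds. Since $u=e^{ih}f$ is single-valued, continuation along a closed curve $c$ multiplies $\sqrt F$ by $e^{-2\pi i\chi(c)}$. This factor is $\pm1$, so all fluxes lie in $\frac12\Z$, and b) holds. Finally, $|F|=1$ and $dF=2i\sigma_kF\,ds$ along $\bd\Sigma$, which gives a).
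\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
For $0<r<1$ consider the annulus
$$
C=\{(z,y):\ y^2=z^2-r^2,\ |z|\leq1\}.
$$
It is conformal to $[-M,M]\times\mathbb S^1$, where $M$ varies continuously from $\infty$ to $0$ as $r$ goes from $0$ to $1$. Choose $r$ so that $M=\frac32$.

By symmetry, the circle lying over $[-r,r]$ is the middle circle of the cylinder, and the two zeros of $z$ are antipodal on it. Hence $|dz/d\theta|=\bd_N\log|z|$ is $2\pi$ times the sum of the Poisson kernels at these two points. For a suitable origin of $\theta$,
\begin{equation}\label{density}
\Big|\frac{dz}{d\theta}\Big|=1+2\sum_{n\geq1}\frac{\cos2n\theta}{\cosh2nM}\leq1+\frac4{e^3-1}<\frac43 .
\end{equation}

Let $\hat\Sigma=\{(s,y):y^2=s^4-r^2,\ |s|\leq1\}$, and let $\Sigma$ be its quotient by the free involution $(s,y)\mapsto(-s,-y)$. The function $z=s^2$ presents $\Sigma$ as a double cover of the disk branched at $0$ and $\pm r$. So $\gamma=b=1$. Give $\Sigma$ a smooth conformal metric with boundary length element $|dz|$; then $|\bd\Sigma|=4\pi$.

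Let $A$ be a half-integral potential whose character defines the covering $\hat\Sigma\to\Sigma$. Its spectrum is the non-magnetic spectrum of $\hat\Sigma$ on the functions which change sign under the involution. These split into two subspaces, orthogonal for both the energy and the boundary norm.

The first consists of the functions odd in $s$ and even in $y$. They are odd functions on the disk $|s|\leq1$, with boundary length element $2|ds|$. Their least Rayleigh quotient is $\frac12$.

The second consists of the functions even in $s$ and odd in $y$. They are functions on $C$ which change sign under an isometry of the flat cylinder, so they have boundary mean zero with respect to $d\theta$. Since $\min\{\tanh M,1/M\}=\frac23$, \eqref{density} shows that their Rayleigh quotients exceed $\frac23\cdot\frac34=\frac12$.

Therefore $\sigma_1=\frac12$ and $\bar\sigma_1=2\pi$.
\end{proof}

\end{document}
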